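\documentclass[twoside,12pt]{amsart}
\usepackage{amssymb,amsthm,amsmath}
\usepackage[T1]{fontenc}

\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\GU}{\operatorname{GU}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\SU}{\operatorname{SU}}
\newcommand{\SO}{\operatorname{SO}}
\newcommand{\Sp}{\operatorname{Sp}}
\newcommand{\PSL}{\operatorname{PSL}}
\newcommand{\PSp}{\operatorname{PSp}}
\newcommand{\AGL}{\operatorname{AGL}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cE}{\mathcal{E}}

\newtheorem{thm}{Theorem}
\newtheorem*{cor}{Corollary}
\newtheorem{lem}{Lemma}[section]
\newtheorem{prp}[lem]{Proposition}

\begin{document}

\title[The density of the eigenvalue one]{The density of the eigenvalue one in finite linear groups of odd degree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
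Let $G$ be a non-trivial finite irreducible real linear group of odd degree~$d$, and let $n$ be a matrix of finite order normalizing~$G$. By a theorem of Hiss and Lutowski, some element of $Gn$ has eigenvalue one. We prove that, for large~$d$, at least $|G|/(d+1)$ elements do, and we determine the cases of equality.
\end{abstract}

\maketitle

\section{Introduction}

This article determines how often the eigenvalue one occurs in the cosets studied by Dekimpe, De Rock and Penninckx~\cite{DDRP}. Let $V$ be a real vector space of odd dimension~$d$, let $1 \neq G \leq \GL(V)$ be finite and irreducible, and let $n \in \GL(V)$ be of finite order and normalize~$G$. For integral matrices it was conjectured in~\cite{DDRP} that some element of $Gn$ has eigenvalue~$1$. After work of Lutowski and Szczepa\'nski on solvable groups~\cite{LuSz}, this was proved for all real matrix groups by Hiss and Lutowski; see \cite[Theorem~1.1.5]{HL1} and~\cite{HL2}.

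Write $\pi(Gn)$ for the proportion of elements of $Gn$ with eigenvalue~$1$. The existence theorem says that $\pi(Gn) \geq 1/|G|$. We obtain a bound which depends on the dimension only and is best possible.

\begin{thm}\label{Main}
There are absolute constants $c > 0$ and $d_0$ such that the following hold.

{\rm (a)} We have $\pi(Gn) \geq c/d$.

{\rm (b)} Suppose that $d \geq d_0$, or that $G$ has a non-trivial abelian normal subgroup. Then
$$\pi(Gn) \geq \frac{1}{d+1}.$$
Equality holds if and only if $-n \in G$, the number $d+1$ is a power of~$2$, and $G$ is isomorphic to $\SL_2(d+1)$ or to a sharply $2$-transitive group of degree $d+1$.
\end{thm}

Part (b) covers solvable groups in every dimension. We have not computed~$d_0$, and we do not prove~(b) for groups of degree less than~$d_0$ with trivial Fitting subgroup. The groups which come within a constant factor of the bound are also very restricted.

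\begin{thm}\label{Structure}
For every $C \geq 1$ there is $b$ with the following property. If $\pi(Gn) \leq C/d$, then $V$ is a direct sum of subspaces of dimension at most~$b$ which are permuted by~$G$, or $G$ has a subnormal subgroup $\SL_2(q)$ with $q$ even and $d \leq bq$.
\end{thm}

The conjecture arose from the fixed point theory of flat manifolds. A homeomorphism of such a manifold has infinite Reidemeister number as soon as one of its lifts to the holonomy torus has Lefschetz number~$0$. We can now bound the number of these lifts.

\begin{cor}
Let $f$ be a homeomorphism of a closed flat manifold with holonomy group~$H$. Suppose that the real holonomy representation has a non-trivial irreducible constituent of odd degree $d \geq d_0$ and multiplicity one, whose character is rational and $f$-invariant. Then at least $|H|/(d+1)$ of the $|H|$ lifts of $f$ to the holonomy torus have Lefschetz number~$0$.
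\end{cor}

Indeed, the lifts act on the translation lattice as $hD$, $h \in H$, for some~$D$, and their Lefschetz numbers are $\det(1-hD)$. The map $D$ stabilizes the constituent and a lattice in it. A power of $D$ centralizes~$H$ and thus acts on the constituent as~$\pm 1$. Hence Theorem~\ref{Main} applies.

It is convenient to replace $n$ by~$-n$. Call a linear map \emph{reversing} if it has the eigenvalue~$-1$, and let $r(X)$ denote the proportion of reversing elements in a finite set~$X$. Most of our work goes into the following result, which is a consequence of Propositions~\ref{Alt}, \ref{BoundedOdd}, \ref{BoundedEven} and~\ref{Large} and the classification of the finite simple groups.

\begin{thm}\label{Simple}
For every $C \geq 1$ there is a finite set $\cE_C$ of simple groups with the following property. Let $S \leq \SO(V)$ be a finite, non-abelian simple, irreducible group of odd degree~$d$, not isomorphic to a member of~$\cE_C$, and let $m \in \SO(V)$ normalize~$S$. Then $r(Sm) \geq C/d$, unless $S \cong \SL_2(q)$ with $q$ even and $m \in S$.
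\end{thm}

In the exceptional case, $d = q \pm 1$ and $r(S) = 1/q$, as the elements of even order of $\SL_2(q)$ are its $q^2-1$ involutions.

Theorem~\ref{Main} is a linear counterpart to two bounds for permutation groups: that of Cameron and Cohen for derangements~\cite{CC}, and that of Isaacs, Kantor and Spaltenstein for $p$-singular elements~\cite{IKS}. Upper bounds for the fixed spaces in a coset are due to Guralnick and Mar\'oti~\cite{GM}.

We use the theorem of Hiss and Lutowski, and also several of their ideas: the Clifford reduction, the passage to the principal series in odd characteristic~\cite{HL1}, and the restriction to a maximal unipotent subgroup in even characteristic \cite[Section~3]{HL2}. Our strategy for a group of Lie type is to find many reversing elements in the normalizer of a parabolic subgroup, and then to count their conjugates by a second moment estimate. No machine computations are added to those in the results we quote.

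Section~2 contains the counting lemma. In Section~3 we deduce Theorems~\ref{Main} and~\ref{Structure} from Theorem~\ref{Simple}. Section~4 treats the alternating groups. Section~5 provides the reversing elements in groups of Lie type. These are counted in Section~6 for bounded rank, and in Section~7 for large rank.

\section{General preliminaries}

The following facts will be used without comment. An irreducible real module of odd dimension is absolutely irreducible. A real matrix of finite order with determinant $-1$ is reversing. In odd dimension, the determinant of such a matrix is always one of its eigenvalues. The multiplicity of the eigenvalue $-1$ of a permutation matrix is the number of its cycles of even length.

For $Z = Ha$, the next lemma is a familiar use of the Cauchy--Schwarz inequality; compare \cite[Lemma~2.1]{TwoEl}.

\begin{lem}\label{Count}
Let $S$ be a normal subgroup of a finite group~$A$, and let $a \in A$ normalize $H \leq S$. Let $\emptyset \neq Y \subseteq Z \subseteq Ha$, with $Y$ and $Z$ invariant under conjugation by~$H$. Call $g \in S$ relevant if $Z \cap {}^gZ \neq \emptyset$. Assume the following.
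\begin{itemize}
\item[(i)] The relevant elements lie in at most $R$ double cosets $HgH$.
\item[(ii)] There is $H_0 \unlhd H$ such that $H_0Z = Z$, and $H = H_0(H \cap {}^gH)$ for all relevant~$g$.
\end{itemize}
Then the proportion of elements of $Sa$ which are $S$-conjugate to an element of $Y$ is at least
$$\frac{1}{R}\left(\frac{|Y|}{|Z|}\right)^2 \frac{|Z|}{|H|}.$$
\end{lem}
\begin{proof}
For $x \in Sa$, let $F(x)$ be the number of cosets $gH \in S/H$ with $x \in {}^gY$. Then
$$\sum_x F(x) = [S:H]\,|Y|, \qquad \sum_x F(x)^2 = [S:H] \sum_{gH} |Y \cap {}^gY|.$$
Only relevant $g$ contribute to the last sum. For such~$g$, the set $Ha \cap {}^g(Ha)$ is a coset of $D := H \cap {}^gH$. By~(ii), it contains exactly $|D||Z|/|H|$ elements of~$Z$. As $HgH$ consists of $[H:D]$ cosets, it contributes at most $|Z|$. Thus $\sum F(x)^2 \leq [S:H]\,R\,|Z|$. The support of $F$ has at least $(\sum F)^2/\sum F^2$ elements, which gives the assertion.
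\end{proof}

\section{The reduction to simple groups}

In this section we assume Theorem~\ref{Simple} and prove Theorems~\ref{Main} and~\ref{Structure}.

\subsection{The setup}
In the groups listed in Theorem~\ref{Main}(b), the elements of even order are involutions, and their proportion is $1/(d+1)$. So equality does hold in these cases, which include $d = 1$.

Let $d \geq 3$, and fix an inner product invariant under $\langle G, n \rangle$. If some element of $Gn$ has determinant~$1$, then at least half of them do. Then $\pi(Gn) \geq 1/2 > 1/(d+1)$, and both theorems hold. We may thus assume that
$$G \leq \SO(V), \qquad m := -n \in \SO(V).$$
Notice that $\pi(Gn) = r(Gm)$. Put $A := \langle G, m \rangle$, and let $N \leq G$ be a minimal normal subgroup of~$A$. If the Fitting subgroup of $G$ is non-trivial, choose $N$ abelian.

Let $V_1, \ldots, V_k$ be the homogeneous components of $V$ as an $\R N$-module. They are permuted transitively by~$G$, and $N$ acts non-trivially on each of them. We have $d = ke$ with $e := \dim V_1$, so that $k$ and $e$ are odd. For $x \in Gm$, let $f(x)$ be the number of components stabilized by~$x$. Each component is stabilized by exactly $|G|/k$ elements of~$Gm$. Hence
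\begin{equation}\label{Average}
\frac{1}{|G|}\sum_{x \in Gm} f(x) = 1, \qquad r(Gm) = \frac{1}{|G|}\sum_{x \in Gm} r(Nx).
\end{equation}

\subsection{The abelian case}

\begin{lem}\label{Abelian}
If $N$ is abelian, then $r(Gm) \geq 1/(k+1) \geq 1/(d+1)$. If $r(Gm) = 1/(d+1)$, then $m \in G$ and $G$ is sharply $2$-transitive of degree $d+1 = |N|$, a power of~$2$.
\end{lem}
\begin{proof}
The group $N$ acts on the $V_i$ through distinct non-trivial characters $\lambda_i \colon N \to \{\pm 1\}$. If $x$ stabilizes~$V_i$, it has an eigenvalue $\epsilon_i = \pm 1$ on~$V_i$. If $v \in N$ and $vx$ is not reversing, then $\lambda_i(v) = \epsilon_i$ for all these~$i$. The kernels of $f$ distinct non-trivial characters intersect in a subgroup of index at least $f+1$. Thus
$$r(Nx) \geq \frac{f(x)}{f(x)+1} \geq \frac{f(x)}{k+1},$$
and (\ref{Average}) gives the bound.

Suppose that $r(Gm) = 1/(d+1)$. Then $k = d$, and both of the above inequalities are equalities for all~$x$. In particular, $f(x) \in \{0,d\}$. Let $f(x) = d$; such an $x$ exists by~(\ref{Average}). Then $Nx$ consists of diagonal matrices with entries~$\pm 1$, and the only such matrix which is not reversing is the identity. As $r(Nx) = d/(d+1)$, we get $x \in N$ and $|N| = d+1$. Hence $m \in G$, and $G/N$ acts regularly on the non-trivial characters of~$N$. It then also acts regularly on $N \setminus \{1\}$. As $|G/N| = d$ is odd, $N$ has a complement in~$G$, and the claim follows.
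\end{proof}

\subsection{The non-abelian case}
Now let $N = S_1 \times \cdots \times S_t$, with each $S_j$ isomorphic to the non-abelian simple group~$S$. Let $\gamma(S)$ be the minimum of the numbers $r(Sy)$, taken over all non-trivial irreducible $\R S$-modules $M$ of odd dimension and all $y \in \SO(M)$ normalizing~$S$. There are finitely many such cosets up to equivalence, so $\gamma(S) > 0$ by \cite[Theorem~1.1.5]{HL1}.

\begin{lem}\label{Tensor}
Let $x \in Gm$.

{\rm (a)} If $f(x) \geq 1$, then $r(Nx) \geq r(Sy)$ for some $M$ and $y$ as above with $\dim M \leq e$.

{\rm (b)} Let $j(x)$ be the number of cycles of $x$ on $\{S_1, \ldots, S_t\}$ whose members act non-trivially on some component stabilized by~$x$. Then $r(Nx) \geq 1 - (1-\gamma(S))^{j(x)}$.
\end{lem}
\begin{proof}
Suppose that $x$ stabilizes~$V_i$. Write $V_i = M_0 \otimes \bigotimes_j M_j$. Here $N$ acts trivially on~$M_0$, the index $j$ runs through the factors acting non-trivially on~$V_i$, and $M_j$ is an irreducible $\R S_j$-module. All these spaces have odd dimension.

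By Schur's lemma, $x$ acts on $V_i$ as the tensor product of an isometry of $M_0$ and isometries between the~$M_j$, which are permuted like the~$S_j$; compare \cite[Proposition~3.2.1]{HL1}. For every cycle $\zeta$ of this permutation choose $j \in \zeta$, and let $y_\zeta$ be the isometry of $M_j$ obtained by going once around~$\zeta$. Moving signs to the factor~$M_0$, we may assume that $\det y_\zeta = 1$. The element $y_\zeta$ normalizes~$S_j$.

Let $\epsilon$ be a real eigenvalue of the isometry of~$M_0$, and let $\epsilon_\zeta$ be a real eigenvalue of~$y_\zeta$. Transporting eigenvectors around the cycles, we see that $\epsilon\prod_\zeta \epsilon_\zeta$ is an eigenvalue of~$x$. Every $y_\zeta$ has the eigenvalue~$1$. So if one $y_\zeta$ is reversing, then $x$ has both eigenvalues $\pm\epsilon$ and is reversing.

If $x$ is replaced by $vx$, with $v$ uniformly distributed in~$N$, then $y_\zeta$ is uniformly distributed in a coset of~$S_j$. It depends only on the entries of $v$ belonging to~$\zeta$. This proves~(a). For~(b), choose one component $V_i$ for each of the $j(x)$ cycles. The resulting events are independent.
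\end{proof}

\begin{lem}\label{SLtwo}
Let $S = \SL_2(q)$ with $q$ even, and suppose that $e < (q-1)^2$. Then $r(Nx) \geq 1/(8q)$ for every $x \in Gm$.
\end{lem}
\begin{proof}
Exactly one factor of $N$ acts non-trivially on each component. So $V$ is the direct sum of the spaces $[V,S_j]$, which are permuted transitively by~$A$. Hence $t$ and $\dim [V,S_j]$ are odd. We may assume that $S_1$ lies in an $x$-cycle of odd length~$l$. Put $E := [V,S_1]$. For uniformly distributed $v \in N$, the element $(vx)^l$ acts on $E$ like $sx^l$, with $s$ uniformly distributed in~$S_1$. If it negates $0 \neq w \in E$, then $vx$ negates $\sum_{i=0}^{l-1} (-vx)^i w \neq 0$. It thus suffices to count the elements of $S_1x^l$ which are reversing on~$E$.

Let $B$ be the normalizer in $S_1$ of a Sylow $2$-subgroup~$U$, and let $a \in S_1x^l$ normalize~$U$. The module $E$ is the sum of an odd number of irreducible modules of degree $q \pm 1$. Each of these contains every non-trivial linear character $\lambda$ of $U$ once. So the eigenspace $E_\lambda$ has odd dimension, and $u \in U$ has determinant $\lambda(u)$ on it.

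Let $Z$ be the set of elements of $Ba$ fixing some $\lambda \neq 1$. As $B$ is transitive on these characters, $|Z| \geq |B|/(q-1)$. If $z$ fixes~$\lambda$, half of the elements of $Uz$ have determinant $-1$ on~$E_\lambda$. Now apply Lemma~\ref{Count} with $H = B$, $H_0 = U$ and $R = 2$.
\end{proof}

\subsection{The proofs of the first two theorems}

\begin{proof}[Proof of Theorem~\ref{Main}]
By Lemma~\ref{Abelian} we may assume that $N$ is non-abelian. Put $\cE := \cE_2 \cup \{\SL_2(4)\}$.

Suppose first that $S \notin \cE$. If $S$ is not $\SL_2(q)$ with $q$ even, Lemma~\ref{Tensor}(a), applied to the elements stabilizing~$V_1$, gives $r(Gm) \geq 2/(ke) = 2/d$.

Let $S = \SL_2(q)$ with $q \geq 8$ even. Then $r(Nx) \geq 1/q$ if $x$ stabilizes~$V_1$. If $e > q$, we get $r(Gm) \geq 1/(kq) > 1/d$. Otherwise $e = q-1$. If $k \geq 3$, Lemma~\ref{SLtwo} yields
$$r(Gm) \geq \frac{1}{kq} + \frac{k-1}{8kq} \geq \frac{5}{4kq} > \frac{1}{d}.$$
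If $k = 1$, then $N = S$ is irreducible of degree $q-1$. We have $r(S) = 1/(d+1)$, and $r(Sx) \geq 2/d$ for $x \notin S$. Thus $r(Gm) \geq 1/(d+1)$, with equality only if $Gm = S$.

Suppose now that $S \in \cE$, and let $\gamma$ be the minimum of $\gamma(S)$ over~$\cE$. Then $r(Gm) \geq \gamma/k$, which completes the proof of~(a). It also gives $r(Gm) \geq 1/d$ if $e \geq 1/\gamma$.

Assume then that $e < 1/\gamma$. Each cycle counted by $j(x)$ has length at most~$e$. The components stabilized by $x$ therefore belong to distinct irreducible characters of a product of at most $e\,j(x)$ copies of~$S$, so that $f(x) \leq |S|^{e j(x)}$. By Lemma~\ref{Tensor}(b), there is $f_0$, depending only on~$\cE$, such that $r(Nx) \geq 1/2$ whenever $f(x) \geq f_0$.

Let $d \geq d_0 := f_0/\gamma^2$. Then $k \geq f_0/\gamma$, and so $r(Nx) \geq \gamma \geq f(x)/k$ if $1 \leq f(x) < f_0$. Thus $r(Nx) \geq f(x)/(2k)$ for all~$x$. As $e \geq 3$, Equation~(\ref{Average}) gives $r(Gm) \geq 1/(2k) > 1/d$.
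\end{proof}

\begin{proof}[Proof of Theorem~\ref{Structure}]
Let $r(Gm) \leq C/d$. If $N$ is abelian, then $e \leq 2C$ by Lemma~\ref{Abelian}. Otherwise, let $\cE$ consist of $\cE_{2C}$ and the simple groups $\SL_2(q)$ with $q \leq C+2$. If $S \in \cE$, then $e \leq C/\gamma(S)$ by Lemma~\ref{Tensor}(a), so $e$ is bounded. If $S \notin \cE$, the same lemma shows that $S = \SL_2(q)$ with $q$ even and that $e \leq Cq < (q-1)^2$. Then $d \leq 8Cq$ by Lemma~\ref{SLtwo}.
\end{proof}

For the rest of the article, $S$, $V$, $d$ and $m$ are as in Theorem~\ref{Simple}. We identify the normalizer of $S$ in $\SO(V)$ with a subgroup of $\Aut(S)$. We have to show that
\begin{equation}\label{Goal}
d \cdot r(Sm) \to \infty \quad\text{as } |S| \to \infty,
\end{equation}
apart from the stated exception. Passing to subsequences, we may consider separately the alternating groups, the groups of Lie type of fixed rank, and the classical groups whose rank tends to infinity. We always assume that $|S|$ is large.

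\section{The alternating groups}

\begin{prp}\label{Alt}
Assertion~{\rm (\ref{Goal})} holds for the alternating groups.
\end{prp}
\begin{proof}
Let $S$ be the alternating group on $l$ letters. Then $Sm$ is the set of even or of odd permutations. Either $\langle S,m \rangle$ acts on $V$ through a Specht module~$M^\lambda$, or $m \in S$ and $V$ is one of the two constituents of the restriction of some~$M^\lambda$. In the second case, a permutation with a cycle of even length has the same eigenvalues on both constituents, as its class does not split. So it suffices to find permutations of even order which are reversing on~$M^\lambda$.

Suppose that $\lambda$ is a hook. Then $M^\lambda = \bigwedge^j D$, where $D$ is the deleted permutation module and $1 \leq j \leq l-2$. Let $x$ have at least two cycles of even length. Then $D = D_+ \oplus D_- \oplus D'$, where $x$ acts as $\pm 1$ on the line~$D_\pm$ and stabilizes a line in~$D'$. Hence $D'$ has an $x$-invariant subspace $E$ of dimension $j-1$. The eigenvalues of $x$ on the two lines $\bigwedge^j(E \oplus D_\pm)$ are opposite, so $x$ is reversing. The proportion of permutations with at least two cycles of even length tends to~$1$. Thus $r(Sm) \to 1$.

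Suppose that $\lambda$ is not a hook. Then $d \geq l(l-3)/4$ by~\cite{Ra}. Let $h \in \{l-2,l-3\}$ be even, let $y$ be an $h$-cycle, and let $\tau$ be a transposition disjoint from~$y$. By the branching rule, the restriction of $M^\lambda$ to the symmetric group on the support of $y$ has a constituent $M^\mu$ with $\mu$ not a hook. We may choose it so that $\tau$ acts on it as~$\pm 1$.

By Swanson's theorem~\cite{Sw}, an $h$-cycle has all $h$th roots of unity as eigenvalues on $M^\mu$ if $h > 6$ and $\mu$ is not a hook. So $y$ and $y\tau$ are reversing. One of them lies in~$Sm$, and its centralizer in the symmetric group has order at most~$6l$. Hence $r(Sm) \geq 1/(3l)$.
\end{proof}

\section{Preliminaries for the groups of Lie type}

\subsection{The groups}
Let $S$ be of Lie type over $\F_q$, of characteristic~$p$, and let $\ell$ be the rank of the underlying algebraic group. For the facts in this subsection see \cite[Chapter~2]{GLS}. Let $B = UT$ be the standard Borel subgroup of~$S$. Let $W$, $\Phi$ and $\Pi$ be the Weyl group, the roots and the simple roots of the $BN$-pair, and let $X_\alpha$ denote the root subgroups. For $\Delta \subseteq \Pi$ put
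$$L_\Delta := \langle X_{\pm\alpha} \mid \alpha \in \Delta \rangle, \qquad P_\Delta := L_\Delta B.$$
The group $T$ is generated by the groups $T \cap L_\alpha$, $\alpha \in \Pi$.

For $\alpha \in \Pi$ put $\cP_\alpha := P_\alpha/B$ and $\cP_\alpha^* := \cP_\alpha \setminus \{B\}$. The group $L_\alpha$ is $2$-transitive on~$\cP_\alpha$, and $X_\alpha$ is regular on~$\cP_\alpha^*$. The other positive root subgroups act trivially on~$\cP_\alpha$, and $T$ induces a cyclic group.

Choose $a \in Sm$ as a product of a diagonal, a field and a graph automorphism. Then $a$ normalizes $U$ and $T$ and permutes the root subgroups. Its orbits on $\Pi$ have length at most~$2$, unless $S$ has type $D_4$ and $a$ involves a triality.

\subsection{Invariant lines}

\begin{lem}\label{Line}
If $p$ is odd or $S = \Sp_{2\ell}(2)$, then $B\langle a \rangle$ stabilizes a line in~$V$.
\end{lem}
\begin{proof}
In the second case $a = 1$ and $B$ is a $2$-group, so that an irreducible $\R B$-submodule of odd dimension is a line.

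Let $p$ be odd. As $|U|$ is odd, the fixed space $V^U$ has odd dimension. Thus the multiplicities of the real characters of $T$ in $V^U$ have an odd sum. It suffices to find an $a$-invariant real character with odd multiplicity, as $a$ then has an eigenvector in its eigenspace. Diagonal and field automorphisms fix all real characters of~$T$. So the orbits of $a$ on these characters have length at most~$2$, and we are done, unless $a$ involves a triality.

In that case, the real characters of $T$ form a subset of $\Lambda/2\Lambda$, where $\Lambda$ is the weight lattice of~$D_4$. By Frobenius reciprocity and Harish-Chandra theory, the multiplicities are constant on $W$-orbits. So there is a real character with odd multiplicity whose $W$-orbit has odd length. The twelve classes of $\Lambda/2\Lambda$ outside the root lattice form three $W$-orbits of length~$4$. The other four classes are fixed by triality, since the three outer simple roots are congruent modulo~$2\Lambda$.
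\end{proof}

\begin{lem}\label{Fixed}
Suppose that $B\langle a \rangle$ fixes a vector $0 \neq v \in V$. Then there is an $a$-orbit $I \subseteq \Pi$ with the following properties.

{\rm (a)} An element of $Ba$ is reversing if it has more cycles of even length on $\cP^* := \bigcup_{\beta \in I} \cP_\beta^*$ than on~$I$.

{\rm (b)} If $I = \{\alpha\}$, an element of $P_\alpha a$ is reversing if it acts with even order on~$\cP_\alpha$.
\end{lem}
\begin{proof}
Some $L_\alpha$, $\alpha \in \Pi$, moves~$v$. Let $I$ be the orbit of~$\alpha$, and let $\beta \in I$. By $2$-transitivity, the augmentation submodule of $\R[\cP_\beta]$ is irreducible. The map $gB \mapsto gv$ therefore embeds it into~$V$. This proves~(b).

Let $E_\beta$ be the image of the augmentation submodule of $\R[\cP_\beta^*]$. The group $X_\beta$ has no non-zero fixed vector in~$E_\beta$, and it acts trivially on $E_\gamma$ for $\gamma \neq \beta$. So the sum $E$ of the $E_\beta$ is direct, and $\R[\cP^*] \cong E \oplus \R[I]$ as modules for $B\langle a \rangle$. This proves~(a).
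\end{proof}

\begin{lem}\label{Half}
Let $p$ be odd, and suppose that $q > 3$ or that $a$ is inner-diagonal. Then one of the following holds.

{\rm (i)} For at least half of the elements $x \in Ta$, all elements of $Ux$ are reversing.

{\rm (ii)} There is an $a$-invariant $\alpha \in \Pi$ such that $P_\alpha$ induces $\PSL_2(q')$ on~$\cP_\alpha$ with $q' \equiv 3 \pmod 4$, and $r(P_\alpha a) \geq 1/4$.
\end{lem}
\begin{proof}
If $B\langle a \rangle$ acts non-trivially on the line of Lemma~\ref{Line}, then~(i) holds. Otherwise let $I$ be as in Lemma~\ref{Fixed}, and let $\alpha \in I$.

Suppose that $|I| = 2$. All cycles of $x \in Ba$ on $\cP^*$ have even length. So $x$ is reversing unless $x^2$ is a single cycle on $\cP_\alpha^* \cong \F_q$. Now $x^2$ acts as a map $z \mapsto cz^\varphi + b$ with $\varphi \in \Aut(\F_q)$. If $q = p^f > p$, the group $\AGL_f(p)$ has no element of order~$q$. If $q = p > 3$, a single cycle requires $c = 1$. Multiplying $x$ by $\alpha^\vee(t)$ multiplies $c$ by $t$ or~$t^2$, according as the two roots in $I$ are adjacent or not. So $c = 1$ for at most half of the cosets~$Ux$. In both cases (i) holds.

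Suppose that $|I|$ is odd. Then every element of $Ba$ of even order on $\cP^*$ is reversing. Assume that some $t_0 \in T$ induces an involution on $\cP^*$ which commutes with the action of~$a$. For $x \in Ta$, one of $x$ and $t_0x$ has even order on~$\cP^*$. The same is then true for all elements of its $U$-coset, since the images of $U$ and $T\langle a \rangle$ intersect trivially. So (i) holds. If $|I| = 3$, we can take for $t_0$ the value at $-1$ of the coroot of the branch node. If $|I| = 1$, then $t_0$ exists whenever $T$ induces a group of even order on~$\cP_\alpha$.

In the remaining case, $P_\alpha$ induces $\PSL_2(q')$ with $q' \equiv 3 \pmod 4$. By Lemma~\ref{Fixed}(b), it suffices to show that at least a quarter of the elements of any coset of $\PSL_2(q')$ in its automorphism group have even order. This is clear for cosets of even order. Any other coset is represented by a field automorphism of odd order~$s$, with fixed field~$\F_{q_0}$, say. By Shintani descent in~$\SL_2$ (see \cite[Section~2]{Ka}), the orders of the $s$th powers of its elements are distributed like the element orders of $\PSL_2(q_0)$. As $q_0 \equiv 3 \pmod 4$, the elements of even order in the non-split tori make up at least a quarter of that group.
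\end{proof}

\subsection{Even characteristic}
Let $p = 2$ and $S \neq \Sp_{2\ell}(2)$. Recall that $|S|$ is large. By \cite[Lemma~7]{Ho}, the group $U/U'$ is the direct product of the elementary abelian groups $X_\alpha/X_\alpha'$, $\alpha \in \Pi$. For $I \subseteq \Pi$, let $\Lambda_I$ be the set of linear characters of $\prod_{\alpha \in I} X_\alpha/X_\alpha'$ which are non-trivial on every factor. We write $\PSL^\varepsilon$ for the linear ($\varepsilon = 1$) and unitary ($\varepsilon = -1$) groups, and we single out one case:
\begin{equation}\label{Special}
S = \PSL_3^\varepsilon(q), \text{ and $3$ divides the order of $a$ modulo~$S$.}
\end{equation}

\begin{lem}\label{Even}
Suppose that {\rm (\ref{Special})} does not hold. Then there is an $a$-orbit $I \subseteq \Pi$ and a set $Z \subseteq Ba$ with the following properties.

{\rm (a)} The set $Z$ is invariant under conjugation by~$B$. It is a union of cosets $Ux$, each satisfying $r(Ux) \geq 1/2$.

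{\rm (b)} We have $|Z| \geq |B|/|\Lambda_I|$. If $S = \SL_2(q)$ and $a \notin S$, then $|Z| \geq |B|/\sqrt{q}$.

{\rm (c)} If $\ell > 8$ and $\Delta$ consists of $I$ and its neighbours, then $Z$ meets every coset $(T \cap L_\Delta)x$ with $x \in Ba$.
\end{lem}
\begin{proof}
For $J \subseteq \Pi$, let $V_J$ be the sum of the eigenspaces of those linear characters of $U$ which are non-trivial on exactly the $X_\alpha$ with $\alpha \in J$. The non-linear irreducible characters of $U$ have even degree, so $\sum_J \dim V_J$ is odd. If $\dim V^U$ were odd, then $V^B \neq 0$, as $|T|$ is odd. Then $V$ would afford a non-trivial unipotent character of odd degree, contrary to \cite[Theorem~6.8]{Ma}. Hence there is $J \neq \emptyset$ such that $\dim V_J$ and the length of the $a$-orbit of $J$ are odd.

Suppose first that $J$ is $a$-stable, and let $I \subseteq J$ be an $a$-orbit. The diagonal automorphisms are transitive on~$\Lambda_I$, and they are all inner unless the algebraic group has type $A_\ell$ or~$E_6$. In these two types, and whenever $\ell > 8$, the nodes of the algebraic group lying over $I$ form a diagram $A_1$, $A_1 \times A_1$ or~$A_2$. In the first two cases $T \cap L_I$ is transitive on~$\Lambda_I$, as all field elements are squares. In the third case, if $\ell > 2$, the diagram is the middle of a diagram~$A_4$, and the diagonal subgroup of the corresponding $\SL_5^\varepsilon(q)$ is transitive.

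Thus $T$ is transitive on~$\Lambda_I$, except that it may have three orbits if $S = \PSL_3^\varepsilon(q)$. These are not permuted cyclically by~$a$, as (\ref{Special}) is excluded. Now $V_J$ is the direct sum of its eigenspaces $E_\lambda$, $\lambda \in \Lambda_I$. It follows that there is an $a$-stable $T$-orbit $\mathcal{O} \subseteq \Lambda_I$ such that $\dim E_\lambda$ is odd for $\lambda \in \mathcal{O}$.

Let $Z$ be the set of elements of $Ba$ fixing some $\lambda \in \mathcal{O}$. If $x$ fixes~$\lambda$, then $U\langle x \rangle$ stabilizes~$E_\lambda$. An element $u \in X_\alpha$, $\alpha \in I$, has determinant $\lambda(u)$ on this space. So half of the elements of $Ux$ have determinant $-1$ on it, which gives~(a). Each $\lambda \in \mathcal{O}$ is fixed by $|B|/|\mathcal{O}|$ elements of~$Ba$. This gives the first part of~(b), and (c) follows from the transitivity of $T \cap L_\Delta$.

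If $S = \SL_2(q)$, the elements of $Ba$ act on $U \cong \F_q$ as the maps $z \mapsto cz^\varphi$. Such a map fixes a non-trivial character if and only if $c$ has norm~$1$ over the fixed field $\F_{q_0}$ of~$\varphi$. So $|Z| = |B|/(q_0-1)$, which completes~(b).

If $J$ is not $a$-stable, then $a$ involves a triality and $J$ contains an outer node~$\alpha$. Let $I$ be the orbit of~$\alpha$, and let $Z$ consist of those $x \in Ba$ for which $x^3$ fixes some $\lambda \in \Lambda_{\{\alpha\}}$. Multiplying $x$ by $\alpha^\vee(t)$ changes the action of $x^3$ on $X_\alpha$ by the factor~$t^2$. Hence $|Z| \geq |B|/(q-1)$.

Let $x^3$ fix~$\lambda$. The $\lambda$-eigenspace $E$ of $X_\alpha$ in $V_J$ has odd dimension, and $U\langle x \rangle$ stabilizes $E \oplus xE \oplus x^2E$. The group $T \cap L_\alpha$ stabilizes $xE$ and $x^2E$, and it fixes no non-trivial character of~$X_\alpha$, as $q > 2$. So $X_\alpha$ acts with determinant~$1$ on these two spaces, and with determinant $\lambda$ on~$E$. Now (a) follows as before.
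\end{proof}

\section{The groups of bounded rank}

In this section $\ell$ is fixed and $q \to \infty$. Implied constants may depend on~$\ell$. By the bounds of Landazuri and Seitz~\cite{LS}, we have $d \to \infty$.

\begin{prp}\label{BoundedOdd}
If $p$ is odd, then $r(Sm) \geq 1/(16|W|)$. In particular, {\rm (\ref{Goal})} holds.
\end{prp}
\begin{proof}
By Lemma~\ref{Half}, we have $r(Ha) \geq 1/4$ for $H = B$ or $H = P_\alpha$. Apply Lemma~\ref{Count} with $Z = Ha$, $H_0 = H$ and $R = |W|$.
\end{proof}

\begin{prp}\label{BoundedEven}
If $p = 2$, then {\rm (\ref{Goal})} holds, unless $S = \SL_2(q)$ and $m \in S$.
\end{prp}
\begin{proof}
Suppose first that (\ref{Special}) does not hold. We apply Lemma~\ref{Count} with $H = B$, $H_0 = U$ and the set $Z$ of Lemma~\ref{Even}. Condition~(ii) holds since $T \leq B \cap {}^wB$ for $w \in W$. We obtain $r(Sm) \geq |Z|/(4|W||B|)$. Up to constant factors, this gives the lower bounds for $r(Sm)$ in the following table.
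$$\begin{array}{lcc}\hline
S & r(Sm) & d \\ \hline
\SL_2(q),\ m \notin S & q^{-1/2} & q \\
{}^2\!B_2(q) & q^{-1} & q^{3/2} \\
D_4(q),\ {}^3\!D_4(q) & q^{-3} & q^5 \\
\text{all other groups} & q^{-2} & q^3 \\ \hline
\end{array}$$
The lower bounds for $d$ are those of~\cite{LS}, except for $\PSL_3^\varepsilon(q)$. There, the characters of degree $q^2 + \varepsilon q + 1$ are not real, and all other non-trivial irreducible characters of odd degree have degree at least $q^3/4$; see~\cite{SF}. In each row the product tends to infinity.

Now assume~(\ref{Special}). By \cite[Theorem~1.1.5]{HL1} there is a reversing element $x \in Sm$. Its order is divisible by~$6$. As $r(Sm) \geq 1/|C_S(x)|$ and $d \geq q^3/4$, it suffices to show that $|C_S(x)| = O(q^{8/3})$.

Let $y$ and $z$ be powers of $x$ of order $3$ and~$2$. If $y$ is not inner-diagonal, it is a field automorphism, with centralizer of order $O(q^{8/3})$; see \cite[Proposition~4.9.1]{GLS}. If $y$ is regular semisimple, its centralizer has order $O(q^2)$. Otherwise, the centralizer of $y$ in the group of inner-diagonal automorphisms is $\GL_2^\varepsilon(q)$. An involution in $\Aut(S)$ which centralizes the derived subgroup $\SL_2(q)$ is a graph automorphism inverting the center of $\GL_2^\varepsilon(q)$, so it does not commute with~$y$. Hence $z$ induces an automorphism of order~$2$ on $\SL_2(q)$, and $|C_S(x)| \leq (q+1)q^{3/2}$.
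\end{proof}

\section{The classical groups of large rank}

In this section $\ell \to \infty$. All estimates are uniform in~$q$.

\subsection{A small Levi subgroup}

\begin{lem}\label{Local}
There is an $a$-stable set $\Delta \subseteq \Pi$ with $|\Delta| \leq 6$ such that every coset $L_\Delta x$, $x \in P_\Delta a$, contains a reversing element.
\end{lem}
\begin{proof}
It suffices to consider $x \in Ba$. If $p = 2$ and $S \neq \Sp_{2\ell}(2)$, use Lemma~\ref{Even}(a),(c). Otherwise, let $\theta$ be the character of $B\langle a \rangle$ on the line of Lemma~\ref{Line}.

Suppose that $\theta$ is non-trivial on~$B$. Then it is non-trivial on $B \cap L_\Delta$ for some $a$-stable $\Delta$ with $|\Delta| \leq 2$, which suffices. For odd $p$ this holds as the groups $T \cap L_\alpha$ generate~$T$. For $\Sp_{2\ell}(2)$, the commutator relations show that $U$ is generated by the groups $U \cap L_\Delta$ with $|\Delta| = 2$. If $\theta$ is trivial on $B$ and $\theta(a) = -1$, then $x$ itself is reversing.

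Finally let $\theta = 1$, and take $\Delta := I$ as in Lemma~\ref{Fixed}. If $I = \{\alpha\}$, then by $2$-transitivity some element of $L_\alpha x$ interchanges two points of~$\cP_\alpha$. If $I = \{\alpha,\beta\}$, choose $\omega \in \cP_\alpha^*$ and $u \in X_\alpha$ with $ux^2\omega = \omega$. Then $ux$ interchanges $\omega$ and~$x\omega$. So it has at least two cycles on~$\cP^*$, all of even length. In both cases Lemma~\ref{Fixed} applies.
\end{proof}

\subsection{Counting conjugates}
To control the second moment, we consider only elements which behave like regular unipotent elements away from~$\Delta$.

\begin{lem}\label{Regular}
We have $r(Sm) \geq q^{-\ell - o(\ell)}$. If $S$ is linear, unitary or symplectic and $a$ is not inner-diagonal, then $r(Sm) \geq q^{-\ell/2 - o(\ell)}$.
\end{lem}
\begin{proof}
Let $\Delta$ be as in Lemma~\ref{Local}, and put $P := P_\Delta$. Let $K$ be the set of nodes of $\Pi$ at distance at least~$3$ from~$\Delta$, from the leaves of the diagram, and, if $S$ is linear, from its one or two middle nodes. Then $K$ is $a$-stable and $|\Pi \setminus K|$ is bounded. An $a$-orbit in $K$ consists of one node or of two non-adjacent nodes.

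For $\beta \in K$ we have $X_\beta \cong \F_{q^\delta}$, where $\delta = 2$ if $S$ is unitary and $\delta = 1$ otherwise. Every connected component of $K$ has type~$A$. It can be prolonged by one node within type~$A$, in such a way that the enlarged components are still mutually non-adjacent. The diagonal subgroups of the corresponding special linear groups show that $T$ induces all tuples of scalars on $(X_\beta)_{\beta \in K}$.

For an $a$-orbit $I \subseteq K$, the group $P\langle a \rangle$ acts on
$$\Omega_I := P_{\Delta \cup I}/P \cong \prod_{\beta \in I} \cP_\beta.$$
Let $H_0$ be the kernel of the action of $P$ on all the~$\Omega_I$. It contains $L_\Delta$ and all $X_\gamma$ with $\gamma \in \Phi^+ \setminus K$, and $P/H_0 \cong \prod_{\beta \in K} \AGL_1(q^\delta)$. Let $Z$ be the set of those $x \in Pa$ whose only fixed point on each $\Omega_I$ is~$P$. Let $Y$ be the set of reversing elements of~$Z$. As $L_\Delta Z = Z$, Lemma~\ref{Local} gives
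\begin{equation}\label{YZ}
|Y|/|Z| \geq 1/|L_\Delta| \geq q^{-O(1)}.
\end{equation}

We next compute~$|Z|$. Let $x \in Pa$ be uniformly distributed, and let $\beta \in I$. The fixed points of $x$ on $\Omega_I$ correspond to those of $x^{|I|}$ on~$\cP_\beta$. On $\cP_\beta^*$, the latter acts as $z \mapsto cz^\varphi + b$, with $\varphi$ fixed and $(c,b)$ uniformly distributed. Let $q_I$ be the order of the fixed field of~$\varphi$. This map has no fixed point if and only if $c$ has norm~$1$ and $b$ lies outside the image of $z \mapsto z - cz^\varphi$, which then has index~$q_I$. The probability of this is $(q_I-1)^{-1}(1-q_I^{-1}) = q_I^{-1}$. Different orbits give independent conditions, so
\begin{equation}\label{ZP}
|Z|/|P| = \prod_I q_I^{-1} \geq q^{-\ell}.
\end{equation}
Under the hypothesis of the second assertion, either $\varphi \neq 1$ or all orbits $I$ have length~$2$. Then the product is at least $q^{-\ell/2}$.

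It remains to determine the relevant double cosets. Let $w \in W$ have minimal length in $W_\Delta w W_\Delta$, and let $x \in Z \cap {}^wZ$. Then $x$ fixes the coset~$wP$. So $a$ fixes $PwP$, and hence~$w$, and therefore $x \in (P \cap {}^wP)a$.

Suppose that $w^{-1}\beta < 0$ for some $\beta \in K$. Then this holds for all $\beta$ in an $a$-orbit~$I$. As $w$ maps the negative roots of $L_\Delta$ to negative roots, $w^{-1}\beta$ is not a root of~$P$. Now $P \cap {}^wP$ is generated by $T$ and the root subgroups common to $P$ and~${}^wP$, and these do not include $X_\beta$ for $\beta \in I$. So $x$ acts on $\Omega_I$ like an element of~$Ta$. But then it fixes $w_IP$, where $w_I$ is the longest element of~$W_I$. This contradicts $x \in Z$.

Thus $w^{-1}\beta > 0$ for all $\beta \in K$, and by symmetry also $w\beta > 0$. It follows that $P \cap {}^wP$ contains $T$ and all $X_\beta$ with $\beta \in K$, so that $P = H_0(P \cap {}^wP)$. It also follows that $w$ has minimal length in $W_{\Delta \cup K}wW_{\Delta \cup K}$. In the usual action of $W$ by permutation or signed permutation matrices, $W_{\Delta \cup K}$ is the stabilizer of a vector with a bounded number of distinct coordinates. Hence it has $\ell^{O(1)}$ double cosets. Now apply Lemma~\ref{Count} with $H = P$ and $R = \ell^{O(1)}$, and use (\ref{YZ}) and~(\ref{ZP}).
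\end{proof}

\subsection{The main result}
We use the following facts on characters of small degree; see~\cite{TZ}. For large $\ell$ we have $d \geq q^\ell/3$. Moreover, $d \geq q^{3\ell/2}$, unless $V$ affords a Weil character of $\SL_{\ell+1}^\varepsilon(q)$, or of $\Sp_{2\ell}(q)$ with $q$ odd.

The Weil characters of $\SL_{\ell+1}^\varepsilon(q)$ are labelled by the integers modulo $q-\varepsilon$. Complex conjugation changes the sign of the label, and the character with label~$0$ has degree divisible by~$q$. The Weil characters of $\Sp_{2\ell}(q)$ are real only if $q \equiv 1 \pmod 4$, and none of them is fixed by an outer diagonal automorphism.

\begin{prp}\label{Large}
Assertion~{\rm (\ref{Goal})} holds for the classical groups as $\ell \to \infty$.
\end{prp}
\begin{proof}
By Lemma~\ref{Regular} we may assume that $V$ affords a Weil character and that $a$ is inner-diagonal. As this character is real and of odd degree, $q$ is odd. If $S = \PSp_{2\ell}(q)$, then $q \equiv 1 \pmod 4$ and $a \in S$. In each case $T$ induces a group of even order on every~$\cP_\alpha$. So Lemma~\ref{Half}(i) holds.

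Let $\hat{G}$ be $\GL_{\ell+1}^\varepsilon(q)$, respectively $\Sp_{2\ell}(q)$. Let $\hat{T}$ be its group of diagonal matrices, with respect to a standard hyperbolic basis if there is a form. Let $\mathcal{C}$ be a coset of the derived subgroup $\hat{G}'$ which maps onto~$Sa$. Call $t \in \hat{T} \cap \mathcal{C}$ \emph{good} if all elements of $Ut$ have reversing images. At least half of the elements of $\hat{T} \cap \mathcal{C}$ are good.

We first bound the number of conjugacy classes of good elements. Let $\nu(t)$ be the number of diagonal entries of $t$ which are non-squares in~$\F_{q^\delta}$, with $\delta$ as in the proof of Lemma~\ref{Regular}. This number is invariant under conjugacy. Let $t$ be uniformly distributed in $\hat{T} \cap \mathcal{C}$. In the linear case, the first $\ell$ entries of $t$ are independent and uniformly distributed. In the other cases this holds for all but at most two entries of the first half of~$t$, and each of them is paired with an entry of the same square class.

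So $\nu(t)$ differs by a bounded amount from a binomial variable with at least $\ell/2-2$ fair trials, or from twice such a variable. It thus takes each value with probability $O(\ell^{-1/2})$. Hence the good elements meet at least $c_1\sqrt{\ell}$ conjugacy classes of~$\hat{G}$, for an absolute constant $c_1 > 0$.

Let $t$ be good, and put $D := C_{\hat{G}}(t)$. Then $C_U(t)$ is a Sylow $p$-subgroup of~$D$. So every element whose semisimple part is conjugate to $t$ is $\hat{G}$-conjugate to an element of~$Ut$. It is even $\hat{G}'$-conjugate to one, as $\hat{G} = \hat{T}\hat{G}'$ and $\hat{T}$ normalizes~$Ut$. Thus its image is reversing. By Steinberg's theorem \cite[Theorem~6.6.1]{Ca}, the group $D$ has $|D|_p^2$ unipotent elements. The proportion of the elements just described in $\mathcal{C}$ is therefore
$$[\hat{G}:\hat{G}']\,|D|_p/|D|_{p'}.$$

The group $D$ is a direct product of groups $\GL_j(q^\delta)$, groups $\Sp_{2j}(q)$, and at most $q+1$ groups $\GU_j(q)$. For these factors, the quotient of the $p'$-part by the $p$-part of the order is at most $q^{\delta j}$, $q^j$ and $(1+q^{-1})q^j$, respectively. As $(1+q^{-1})^{q+1} \leq 4$, the above proportion is at least $q^{-\ell}/4$. Summing over the classes of good elements, we obtain
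$$d \cdot r(Sm) \geq c_1\sqrt{\ell}/12.$$
This proves the proposition, and with it Theorem~\ref{Simple}.
\end{proof}

\end{document}
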